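\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Gradual time reversal in a resonant cavity:\\ strong convergence, rates, and rigidity of the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gradual time reversal reconstructs the initial pressure in a cavity with reflecting walls from boundary data recorded during a long time $T$. It is known to converge weakly if two spectra are disjoint, and in operator norm, faster than any power of $T$, in a disk. We show that it has a strong $H^1$ limit in every Lipschitz cavity, and we find the necessary and sufficient condition for this limit to be the initial pressure. The condition holds almost surely after an arbitrarily small random perturbation of the speed of sound. With full data and a nearly constant speed, the error for each smooth source then decays faster than any power of $T$. In operator norm, however, this rate characterizes the disk among all smooth planar cavities of positive curvature with constant speed.
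\end{abstract}

\section*{Introduction}

In photoacoustic and thermoacoustic tomography an electromagnetic pulse creates a pressure $f$ inside a body, and one seeks $f$ from the acoustic signal recorded on a surface. If the waves escape to infinity, one can run the wave equation backward from a time at which the body has become quiet. Between reflecting walls there is no such time.

For this situation Holman and Kunyansky \cite{HK} introduced \emph{gradual time reversal}: the data on $[0,T]$, damped by a slowly varying cut-off, serve as Dirichlet values for a backward problem. Their main theorem says that the reconstruction tends to $f$ weakly in $H^1$ as $T\to\infty$, provided that the forward and backward problems have no common eigenvalue. For the disk with full data they obtained much more. There the norm of the error operator is $O(T^{-\infty})$, that is, $O(T^{-N})$ for every $N$.

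Later work changed the algorithm. Stefanov and Yang \cite{SY} averaged sharp time reversals and obtained a convergent Neumann series for full data in strictly convex non-trapping domains. Acosta and Montalto \cite{AM} applied control theory. Nguyen and Kunyansky \cite{NK} and Chervova and Oksanen \cite{CO} used dissipative boundary conditions, which give exponential convergence under geometric control conditions. To our knowledge, the convergence theorem of \cite{HK} itself has not been improved.

We improve it in three steps. First, the reconstruction always has a strong limit, and we determine exactly when this limit is $f$ (Theorem~\ref{T:strong}). Second, the spectral hypothesis of \cite{HK} holds almost surely in an explicit model of a slightly random speed. With full data and a non-trapping condition, the error is then $O(T^{-\infty})$ for every smooth compactly supported $f$, in a cavity of any shape (Theorem~\ref{T:random}).

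One would then like to have this rate in operator norm, as in the disk. Our third result is that, at constant speed, no other smooth planar cavity of positive curvature has this property (Theorem~\ref{T:rigid}). The proof starts from an observation of \cite{SY}: at high frequencies the error is a time average of signs acquired at reflections. We do not decide whether norm convergence without a rate already characterizes the disk. In higher dimensions we prove rigidity only for solids of revolution.

Section~\ref{S:form} fixes the notation. Section~\ref{S:gen} treats arbitrary cavities, and Section~\ref{S:part} treats balls, rectangles and convex planar domains. The Appendix contains a result on analyticity of billiard tables that is needed in Section~\ref{S:part}.

\section{Statement of the problem}\label{S:form}

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected Lipschitz domain with boundary $\Sigma$. The detectors occupy a non-empty relatively open set $\Sigma_1\subset\Sigma$, and $\Sigma_2=\Sigma\setminus\Sigma_1$. The speed $c$ is measurable and lies between two positive constants. For $f\in H^1(\Omega)$ the pressure solves
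\[
c^{-2}u_{tt}=\Delta u,\qquad \partial_{\mathbf n}u|_\Sigma=0,\qquad u(0)=f,\quad u_t(0)=0 .
\]
Fix a real smooth function $\alpha$ on $[0,\infty)$, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. For $T\ge1$ put $\alpha_T(t)=\alpha(t/T)$. The reconstruction is $v_T(0)$, where $v=v_T$ solves
\[
c^{-2}v_{tt}=\Delta v,\qquad v|_{\Sigma_1}=\alpha_Tu|_{\Sigma_1},\quad
\partial_{\mathbf n}v|_{\Sigma_2}=0,\qquad v(T)=v_t(T)=0 .
\]
We study the error $K_Tf=f-v_T(0)$, and write $\|K_T\|$ for the operator norm on $H^1(\Omega)$.

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\Omega,c^{-2}dx)$, and let $\|h\|_{H^1}^2=\|h\|^2+\int|\nabla h|^2$. Denote by $A^2$ and $B^2$ the self-adjoint operators defined by the form $\int|\nabla h|^2$ on $H^1(\Omega)$ and on $V=\{h\in H^1:h|_{\Sigma_1}=0\}$, respectively. Their square roots $A$ and $B$ have discrete spectra $0=\lambda_1<\lambda_2\le\dots$ and $0<\nu_1\le\nu_2\le\dots$. On $V$ the norm $\|Bh\|$ is equivalent to the $H^1$ norm. Let $P_\lambda$ and $Q_\nu$ be the orthogonal projections onto $\ker(A-\lambda)$ and $\ker(B-\nu)$.

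Then $u(t)=\cos(tA)f$. As in \cite{HK}, the backward problem means that $w=v_T-\alpha_Tu$ is the finite energy solution of
\begin{equation}\label{E:w}
w''+B^2w=-2\alpha_T'u'-\alpha_T''u,\qquad w(T)=w'(T)=0 .
\end{equation}

\section{Convergence in a general cavity}\label{S:gen}

\subsection{Strong convergence}

The function $\varrho(t)=-\frac12\alpha'(|t|)$ is even, smooth, supported in $[-1,1]$, and has integral $1$. Put $\varrho_T(t)=T^{-1}\varrho(t/T)$. Duhamel's formula for (\ref{E:w}) gives
$BK_Tf=\int_0^T\sin(tB)(2\alpha_T'u'+\alpha_T''u)\,dt$, or
\begin{equation}\label{E:main}
BK_Tf=\int_{\mathbb R}\varrho_T(t)G_1(t)\,dt-\int_{\mathbb R}\varrho_T'(t)G_2(t)\,dt,
\end{equation}
where
\[
G_1(t)=2\sin(tB)\sin(tA)Af,\qquad G_2(t)=\sin(tB)\cos(tA)f .
\]
We have $\|G_1\|\le2\|Af\|$ and $\|G_2\|\le\|f\|$. This recovers the bound $\sup_T\|K_T\|<\infty$ of \cite{HK}, and shows that the second integral is $O(\|f\|/T)$.

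The eigenfunction expansion of $\sin(tA)Af$ converges uniformly in $t\in\mathbb R$, so this curve has relatively compact range. The projections $\sum_{\nu\le\Lambda}Q_\nu$ tend to the identity uniformly on compact sets. Hence, uniformly in $t$,
\begin{equation}\label{E:ap}
G_1(t)=\lim_{\Lambda\to\infty}\sum_{\lambda,\nu\le\Lambda}
\lambda\,[\cos(\lambda-\nu)t-\cos(\lambda+\nu)t]\,Q_\nu P_\lambda f ,
\end{equation}
the sum being over distinct eigenvalues. There is a similar expansion of $G_2$.

As $T\to\infty$, the integral of $\varrho_T(t)\cos\xi t$ tends to $0$ unless $\xi=0$. By uniformity in (\ref{E:ap}), $BK_Tf$ therefore converges in norm to $\sum_\lambda\lambda Q_\lambda P_\lambda f$. The terms of this series are orthogonal, and their squared norms sum to at most $\|Af\|^2$. This gives our first result.

\begin{theorem}\label{T:strong}
For every $f\in H^1(\Omega)$,
\[
v_T(0)\longrightarrow f-Kf\quad\text{strongly in }H^1(\Omega),\qquad Kf=\sum_\lambda Q_\lambda P_\lambda f .
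\]
Consequently, $v_T(0)\to f$ for all $f\in H^1(\Omega)$, or equivalently for all $f\in C_c^\infty(\Omega)$, if and only if
\begin{equation}\label{E:orth}
Q_\lambda P_\lambda=0\quad\text{for every common eigenvalue $\lambda$ of $A$ and $B$.}
\end{equation}
\end{theorem}

For the last assertion, note that $Q_\lambda K=Q_\lambda P_\lambda$ and that $C_c^\infty$ is dense in $L^2$. The resonant terms $Q_\lambda P_\lambda f$ were identified in \cite{HK} as an obstruction to convergence.

\subsection{Spectral gaps and the rate of convergence}

Suppose that $|\lambda-\nu|\ge\delta>0$ whenever $Q_\nu P_\lambda f\ne0$. Then $G_1$ and $G_2$ contain no frequencies in $(-\delta,\delta)$. Take an even Schwartz function $\mu$ of integral $1$ whose Fourier transform is constant near $0$ and supported in $(-1,1)$. Put $\mu^\delta(t)=\delta\mu(\delta t)$.

Since $\mu^\delta*G_i=0$, we may replace $\varrho_T$ in (\ref{E:main}) by $\varrho_T-\mu^\delta*\varrho_T$. All moments of $\mu$ of positive order vanish. By Taylor's formula, this difference and its derivative are $O((\delta T)^{-N})$ in $L^1$. Thus
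\begin{equation}\label{E:gap}
\|K_Tf\|_{H^1}\le C_N(\delta T)^{-N}\|f\|_{H^1}\qquad\text{for every }N .
\end{equation}

\subsection{Almost every speed of sound}

Fix a speed $c_0$, a compact set $\Gamma\subset\Sigma_1$ with non-empty interior in $\Sigma$, an integer $r\ge2$, and $\beta>0$. Choose $\chi_j\in C^\infty(\mathbb R^d;[0,1])$ equal to $1$ within distance $2^{-j}$ of $\Gamma$, vanishing beyond distance $2^{1-j}$, and with derivatives of order $k$ bounded by $C_k2^{jk}$. Let
\begin{equation}\label{E:random}
c^{-2}=c_0^{-2}+\beta\sum_{j\ge1}X_j2^{-rj}\chi_j ,
\end{equation}
where the $X_j$ are independent and uniform on $[0,1]$. The perturbation is smooth inside $\Omega$ and is $O(\beta)$ in $C^{r-1}$.

\subsubsection{Separation of the spectra}

We use the averaging idea of Wegner \cite{W}. A thin layer near $\Gamma$ moves the Neumann eigenvalues much more than the mixed ones. Indeed, for small $\ell=2^{-j}$, integration along vertical segments in Lipschitz charts gives
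\begin{align}
\int_\Omega\chi_j|\psi|^2&\le C\ell^2\int_\Omega|\nabla\psi|^2,&&\psi\in V,\label{E:layer1}\\
\ell\int_\Gamma|\varphi|^2&\le C\int_\Omega\chi_j|\varphi|^2+C\ell^2\int_\Omega|\nabla\varphi|^2,&&\varphi\in H^1 .\label{E:layer2}
\end{align}

Let $R$ be a large power of $2$, and define $j$ by $\ell=2^{-j}=R^{-2d-4}$. Let $\mathcal E_R$ be the event that, for some $n$, $k$ and some normalized eigenfunction $\varphi$ belonging to $\lambda_n$,
\begin{equation}\label{E:bad}
0<\lambda_n\le R,\qquad \int_\Gamma|\varphi|^2\ge R^{-1},\qquad |\log(\lambda_n/\nu_k)|\le\ell^{r+2}.
\end{equation}
The speeds (\ref{E:random}) have common upper and lower bounds. By the min-max principle and Weyl's bound, only $O(R^{2d})$ pairs $(n,k)$ can occur, and for these $\nu_k\le CR$ in every realization.

Fix such a pair, and freeze all the variables except $s=X_j$. The eigenvalues are Lipschitz, non-increasing functions of $s$. By analytic perturbation theory \cite[Ch.~VII]{Kato}, their multiplicities are locally constant outside a countable set of $s$. Outside this set,
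\[
(\log\lambda_n)'=-\tfrac12\beta\ell^r\int_\Omega\chi_j|\varphi|^2
\]
for every normalized eigenfunction $\varphi$, and likewise for $\nu_k$. By (\ref{E:layer1}), $|(\log\nu_k)'|\le C\ell^{r+2}R^2$.

Put $g=\log(\lambda_n/\nu_k)$ and $S=\{s:|g(s)|\le\ell^{r+2}\}$. Integrating the derivative of the truncation of $g$ at $\pm\ell^{r+2}$ gives $|\int_Sg'|\le2\ell^{r+2}$. Since $\lambda_n$ is monotone,
\[
\int_S|(\log\lambda_n)'|\,ds\le C\ell^{r+2}R^2 .
\]
Almost everywhere on the set where (\ref{E:bad}) holds, the integrand is at least $\ell^{r+1}/(CR)$, by (\ref{E:layer2}). That set therefore has measure at most $C\ell R^3$. It follows that
\[
\mathbb P(\mathcal E_R)\le C\ell R^{2d+3}=C/R .
\]
By the Borel--Cantelli lemma, almost surely only finitely many $\mathcal E_R$ occur.

No Neumann eigenfunction vanishes on $\Gamma$, since its extension by zero across a piece of $\Gamma$ would contradict unique continuation for $\Delta+\lambda^2c^{-2}$. So, almost surely, there is a constant $C$ such that every normalized eigenfunction $\varphi$ of $A$, with eigenvalue $\lambda$, satisfies
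\begin{equation}\label{E:sep}
\operatorname{dist}(\lambda,\operatorname{spec}B)\ge C^{-1}\bigl(1+\lambda+\|\varphi\|_{L^2(\Gamma)}^{-2}\bigr)^{-M},
\qquad M=(2d+4)(r+2).
\end{equation}

\subsubsection{The rate for full data}

Now let $\Gamma=\Sigma_1=\Sigma$. Assume that, for some open ball $D\supset\bar\Omega$,
\begin{equation}\label{E:nontrap}
c_0\in C^\infty(\bar D),\qquad c_0>0,\qquad x\cdot\nabla c_0<c_0\quad\text{on }\bar D .
\end{equation}
Constant speeds qualify. For small $\beta$, the function $n=c^{-2}$ satisfies $2n+x\cdot\nabla n>0$ on $\bar D$.

Let $\lambda\ge\lambda_2$ and $\mathcal L=\Delta+\lambda^2n$. For real $h\in C_c^\infty(D)$ we have Rellich's identity
\[
\int\mathcal Lh\,\bigl(2x\cdot\nabla h+(d-2)h\bigr)=-\lambda^2\int(2n+x\cdot\nabla n)h^2 .
\]
Together with $\int|\nabla h|^2=\int(\lambda^2nh-\mathcal Lh)h$, it yields $\|h\|_{L^2}\le C\|\mathcal Lh\|_{L^2}$, with $C$ independent of $\lambda$.

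Let $\varphi$ be a real normalized eigenfunction of $A$ with eigenvalue $\lambda$. By duality, the equation $\mathcal Lp=n\varphi\mathbf 1_\Omega$ has a solution in $D$ with $\|p\|_{L^2(D)}\le C$. Interior regularity gives $\|p\|_{H^2(\Omega)}\le C\lambda^2$. By Green's formula,
\[
1=\int_\Omega\varphi\,\mathcal Lp=\int_\Sigma\varphi\,\partial_{\mathbf n}p\le C\lambda^2\|\varphi\|_{L^2(\Sigma)} .
\]
Hence the distance in (\ref{E:sep}) is at least $C^{-1}(1+\lambda)^{-4M}$.

Any $f\in C_c^\infty(\Omega)$ lies in the domain of every power of $A$. Split its expansion at $\lambda=T^{1/(8M)}$. The upper part is $O(T^{-\infty})$ in $H^1$, and $K_T$ is uniformly bounded. To the lower part we apply (\ref{E:gap}) with $\delta=C^{-1}T^{-1/2}$. We arrive at the following statement.

\begin{theorem}\label{T:random}
Let $\Omega$, $\Sigma_1$ and $c_0$ be arbitrary, and let $c$ be given by (\ref{E:random}).

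(a) Almost surely, $A$ and $B$ have disjoint spectra, and $v_T(0)\to f$ strongly in $H^1(\Omega)$ for every $f\in H^1(\Omega)$.

(b) Suppose that $\Gamma=\Sigma_1=\Sigma$, that (\ref{E:nontrap}) holds, and that $\beta$ is small. Then, almost surely, $\|v_T(0)-f\|_{H^1}=O(T^{-\infty})$ for every $f\in C_c^\infty(\Omega)$.
\end{theorem}

\section{Particular cavities}\label{S:part}

From now on $c\equiv1$.

\subsection{Rectangular cavity}

Condition (\ref{E:orth}) alone implies no rate, even for smooth $f$. Consider the rectangles $(0,\pi)\times(0,\pi/b)$ with full data, identified with the square by dilation of $x_2$. If $b^2$ is irrational, only the modes $\cos nx_1\cos lx_2$ and $\sin nx_1\sin lx_2$ share an eigenvalue. They are orthogonal, so (\ref{E:orth}) holds.

If $b^2=(2n+1)/(2l-1)$ with $l\ge2$, the modes $\cos nx_1\cos lx_2$ and $\psi=\sin(n+1)x_1\sin(l-1)x_2$ share an eigenvalue $\lambda$ and are not orthogonal. Then $\langle Kf,\psi\rangle=\langle f,P_\lambda\psi\rangle$, where $P_\lambda\psi$ is a non-zero analytic function. Baire's theorem, applied to the smooth functions supported in a fixed interior disk, gives one $f$ with $Kf\ne0$ for all $b$ in this countable dense set.

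Let $0<\epsilon(T)\to0$. By (\ref{E:main}) and dominated convergence, $\|K_Tf\|_{H^1}$ is continuous in $b$. Hence the sets
\[
\{b:\ \|K_Tf\|_{H^1}>m\,\epsilon(T)\text{ for some }T>m\},\qquad m=1,2,\dots,
\]
are open and dense. Their intersection contains a $b$ with $b^2$ irrational. In that rectangle the error tends to zero but is not $O(\epsilon(T))$.

\subsection{Spherical cavity}\label{S:ball}

Let $\Omega$ be the unit ball in $\mathbb R^d$, with full data. If $Q_\nu P_\lambda\ne0$, there are normalized real eigenfunctions $\varphi$ and $\psi$, belonging to $\lambda$ and $\nu$, with the same spherical harmonic as angular factor. Rellich's identity for a solution of $(\Delta+k^2)h=0$ reads
\[
2k^2\|h\|^2=\int_\Sigma\bigl((\partial_{\mathbf n}h)^2-|\nabla_\Sigma h|^2+k^2h^2+(d-2)h\,\partial_{\mathbf n}h\bigr).
\]
It gives $\int_\Sigma(\partial_{\mathbf n}\psi)^2=2\nu^2$ and $\int_\Sigma\varphi^2\ge2$. (For $\lambda=0$ the latter integral equals $d$.) The two boundary functions are proportional, so
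\[
|\nu^2-\lambda^2|\ge|(\nu^2-\lambda^2)\langle\varphi,\psi\rangle|=\Bigl|\int_\Sigma\varphi\,\partial_{\mathbf n}\psi\Bigr|\ge2\nu .
\]
As $\nu>1$, this forces $|\nu-\lambda|\ge2/3$. By (\ref{E:gap}), $\|K_T\|=O(T^{-\infty})$. This extends the estimate of \cite{HK} for the disk to all dimensions.

\subsection{Smooth cavities: a lower bound along rays}

Let $\Sigma$ be smooth. Let $\gamma(t)$ be a unit speed billiard trajectory whose reflections are locally finite in number, transversal, and outside $\partial\Sigma_1$. Its \emph{sign function} $\sigma(t)\in\{\pm1\}$ changes sign exactly at the reflections on $\Sigma_1$. Suppose first that $\gamma(0)\in\Omega$ and $\sigma(0)=1$.

We use the construction of reflected Gaussian beams \cite{R}. Each segment of $\gamma$ carries a beam $h^{1-d/4}a_he^{i\Psi/h}$, which concentrates on the segment as $h\to0$ and solves the wave equation up to any prescribed power of $h$. At a reflection, the next beam can be chosen so that the sum satisfies the Neumann or the Dirichlet condition to the same accuracy. The two choices have the same phase and opposite leading amplitudes.

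Start both chains of beams from the same beam at $t=0$, and remove the residuals by solving with zero Cauchy data. We get exact solutions $g$ and $\tilde g$ on $[-T,T]$, with Neumann and mixed conditions respectively, and with the same Cauchy data at $t=0$. After normalization, $f_h=g(0)\in C_c^\infty(\Omega)$ satisfies $\|Bf_h\|\to1$ and $\|f_h\|\to0$. The energies are bounded, and away from the reflection times
\[
|g_t(t)|^2dx\rightharpoonup\delta_{\gamma(t)},\qquad \|\tilde g_t(t)-\sigma(t)g_t(t)\|\to0 .
\]

The parts of $g$ and $\tilde g$ that are even in $t$ are $\cos(tA)f_h$ and $\cos(tB)f_h$. Hence (\ref{E:main}) gives
\[
\langle BK_Tf_h,Bf_h\rangle=\frac12\int\varrho_T(t)\,\langle g_t(t)-g_t(-t),\,\tilde g_t(t)-\tilde g_t(-t)\rangle\,dt+o(1).
\]
The equality $\gamma(t)=\gamma(-t)$ holds for only finitely many $|t|\le T$. Otherwise it would hold on an interval, hence for all $t$, which is false near $0$. So the cross terms disappear in the limit, and the right side tends to $\int\varrho_T\sigma$. Moving the origin of time, we obtain the following bound.

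\begin{proposition}\label{P:ray}
For every such trajectory and every $t$, $\ \|K_T\|\ge|(\varrho_T*\sigma)(t)|$.
\end{proposition}

For example, an ellipse with semi-axes $a>b$ has a rectangular trajectory with vertices $(\pm a^2,\pm b^2)/\sqrt{a^2+b^2}$. With full data, $\liminf\|K_T\|\ge(a^2-b^2)/(a^2+b^2)$.

\subsection{Convex planar cavity}

Let $\Sigma\subset\mathbb R^2$ be a smooth curve of positive curvature $\kappa$, bounding $\Omega$, and let $z(s)$ be its counterclockwise arclength parametrization.

\subsubsection{Partial data}

Let $\Sigma_2$ be a finite union of closed arcs of positive length. We use Lazutkin's coordinate $x\in\mathbb R/2\pi\mathbb Z$, with $dx$ proportional to $\kappa^{2/3}ds$ \cite{L}. Consider the trajectory with reflection points $x_0=\omega/2$ and $x_1=3\omega/2$, where $\omega$ is small. By (\ref{E:laz}) below,
\[
x_j=(j+\tfrac12)\omega+O(\omega^2)\qquad\text{for }|j|\le C/\omega .
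\]

By Dirichlet's approximation theorem, we can let $\omega\to0$ so that $2\pi/\omega$, and the endpoints of the arcs divided by $\omega$, are within $o(1)$ of even integers. On a fixed time interval, each passage along a component of $\Sigma_1$ then consists of an even number of reflections. So $\sigma$ has the same sign on all passages along $\Sigma_2$. Along $\Sigma_1$ it alternates on short chords whose consecutive lengths have ratio tending to $1$.

Thus, up to sign, $\sigma$ tends weakly to the periodic indicator function of $\Sigma_2$ in the arclength variable. Applying Proposition~\ref{P:ray} and averaging in $t$, we get
\begin{equation}\label{E:partial}
\|K_T\|\ge|\Sigma_2|/|\Sigma|\qquad\text{for all }T .
\end{equation}

\subsubsection{Full data: degeneracy of the maximal polygons}

Now let $\Sigma_1=\Sigma$ and suppose that $\|K_T\|=O(T^{-\infty})$. By Proposition~\ref{P:ray},
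\begin{equation}\label{E:flat}
(\varrho_T*\sigma)(t)=O(T^{-\infty}),\quad\text{uniformly in $t$ and in the trajectory.}
\end{equation}
We will deduce from (\ref{E:flat}) alone that $\Omega$ is a disk.

Describe a trajectory by its reflection points $s_j\in\mathbb R$, with $0<s_{j+1}-s_j<|\Sigma|$. Let $t_j$ be the reflection times, and $y_j$ the cosine of the angle between the outgoing ray and $z'(s_j)$. The chord length $L(s,s')=|z(s')-z(s)|$ satisfies
\begin{equation}\label{E:gen}
dL(s_j,s_{j+1})=y_{j+1}\,ds_{j+1}-y_j\,ds_j,\qquad \partial_s\partial_{s'}L>0 .
\end{equation}

For $q\ge2$, a \emph{maximal $q$-gon} is a sequence with $s_{j+q}=s_j+|\Sigma|$ that maximizes the perimeter $\sum_{j=0}^{q-1}L(s_j,s_{j+1})$. Maximal $q$-gons exist and are billiard trajectories. We call one \emph{degenerate} if the Hessian of the perimeter is singular there. We need three classical facts. The first two belong to Aubry--Mather theory \cite{B}, and the third is from \cite{MM}.
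\begin{itemize}
\item[(i)] Distinct maximal $q$-gons are strictly ordered as sequences.
\item[(ii)] If there are finitely many maximal $q$-gons up to shifts of the index, then some non-periodic trajectory is asymptotic to maximal $q$-gons both as $j\to+\infty$ and as $j\to-\infty$.
\item[(iii)] A non-degenerate maximal $q$-gon is a hyperbolic periodic orbit.
\end{itemize}

\begin{lemma}\label{L:deg}
If (\ref{E:flat}) holds, then for every $q\ge2$ some maximal $q$-gon is degenerate.
\end{lemma}

\begin{proof}
Otherwise there are finitely many, and all are hyperbolic. The trajectory in (ii) then approaches its limits exponentially. If $\Pi$ is twice the maximal perimeter, $t_{j+2q}-t_j-\Pi$ decays exponentially as $|j|\to\infty$. Hence $\tau(t)=\sigma(t+\Pi)-\sigma(t)$ satisfies $\int|\tau|e^{\epsilon|t|}dt<\infty$ for some $\epsilon>0$.

Suppose that $\tau$ has a first non-zero moment $\mu_k=\int t^k\tau\,dt$. Choose $b$ with $\varrho^{(k)}(b)\neq0$. By Taylor's formula,
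\[
(\varrho_T*\tau)(Tb)=\frac{(-1)^k\mu_k\,\varrho^{(k)}(b)}{k!\,T^{k+1}}+O(T^{-k-2}),
\]
contrary to (\ref{E:flat}). So all the moments vanish. The Fourier transform of $\tau$ is analytic in a strip, and therefore $\tau=0$.

It follows that $t_{j+2q}=t_j+\Pi$ for large $j$. The chord lengths are then eventually periodic, so they equal those of the limiting $q$-gon $(s_j^+,y_j^+)$. If $q=2$, the chords are diameters and the trajectory is periodic, a contradiction.

If $q\ge3$, no reflection of the $q$-gon is orthogonal, so $y_j^+\ne0$. Put $\eta_j=y_j^+(s_j-s_j^+)$. Equality of the lengths and (\ref{E:gen}) give
\[
\eta_{j+1}-\eta_j=O(\eta_j^2+\eta_{j+1}^2),
\]
whence $|\eta_{j+1}|\ge(1-o(1))|\eta_j|$. Since $\eta_j$ decays exponentially, it vanishes for large $j$. Again the trajectory is periodic, a contradiction.
\end{proof}

Lemma~\ref{L:deg} has two consequences. By Proposition~\ref{P:an} of the Appendix, \emph{$\Sigma$ is real analytic}. Also, \emph{$\Sigma$ is not a non-circular ellipse}. Indeed, for semi-axes $a>b$ the only maximal $2$-gon is the major axis. There the Hessian of $L$ has eigenvalues $-a/b^2$ and $1/a-a/b^2$, both non-zero.

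\subsubsection{Full data: an additional symmetry}

Suppose that $\Omega$ is not a disk. Its rotational symmetries then form a cyclic group of finite order $m\ge1$. We will construct one more.

Take a degenerate maximal $2m$-gon $(s_j^*,y_j^*)$. The sequence $s_{j+2}^*-|\Sigma|/m$ is also a maximal $2m$-gon, with the same sum over $0\le j<2m$. By (i), $s_{j+2}^*=s_j^*+|\Sigma|/m$.

The Hessian of the perimeter is negative semidefinite and singular. Its off-diagonal entries are positive for neighbouring indices and zero otherwise. By the Perron--Frobenius theorem, its kernel is spanned by a positive vector $(\xi_j)$. By symmetry, $\xi_{j+2}=\xi_j$.

Let $\Phi$ be the second iterate of the billiard map followed by rotation through $-2\pi/m$, written in the coordinates $\zeta=(s_0-s_0^*,\,y_0-y_0^*)$. It fixes $0$ and preserves area. The vector $(\xi_j)$ solves the linearized reflection law, and so supplies the eigenvalue $1$ of $d\Phi(0)$. Thus $d\Phi(0)$ is unipotent.

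Composition with $\Phi$ is therefore a unipotent operator on each space of finite jets at $0$, and its powers are polynomial in the exponent. Put $\hat s_j=s_j-s_j^*$ and normalize $t_0=0$. For $e=0,1$ we obtain formal power series in $\zeta$,
\[
S^e(j),\qquad Y^e(j),\qquad \Theta^e(j),
\]
\emph{with coefficients polynomial in $j$}, which are the Taylor series of $\hat s_j$, $y_j$ and $t_j$ whenever $j\equiv e\pmod 2$. For $t_j$ we use that partial sums of a polynomial sequence are polynomial.

\begin{lemma}\label{L:formal}
$\Theta^0=\Theta^1$.
\end{lemma}

\begin{proof}
For $\zeta=0$ the sign function is periodic, and by (\ref{E:flat}) its mean is zero. So all sides of the polygon have the same length $L_*$, and $t_j(0)=jL_*$.

Next we bound the Taylor remainders. For large $n$, rescaling a Jordan basis gives a norm, within a factor $O(n)$ of the Euclidean one, in which $\|d\Phi(0)^{\pm1}\|\le1+1/n$. Then $\|d\Phi^{\pm1}\|\le1+2/n$ on a Euclidean ball of radius $C^{-1}n^{-2}$. Orbits starting in $|\zeta|\le n^{-4}$ stay in this ball for $n$ steps in either direction. By the chain rule and induction on the order, each derivative of $t_j$ is bounded by a power of $n$ for $|j|\le n$ and $|\zeta|\le n^{-4}$.

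Suppose that $\Theta^0$ and $\Theta^1$ first differ in degree $k\ge1$. For a suitable fixed $\zeta$ there are polynomials $p_i$ and $p\ne0$ such that
\[
t_j(\epsilon\zeta)=jL_*+\sum_{i=1}^k\epsilon^ip_i(j)+\epsilon^k(-1)^jp(j)+O(\epsilon^{k+1}T^C)
\]
for $j=O(T)$ and $0<\epsilon\le T^{-C}$. Choose $b$ with $\int(t+b)^{\deg p}\varrho(t)\,dt\ne0$; this integral is a monic polynomial in $b$. Subtracting (\ref{E:flat}) at $t=Tb$ for the trajectories $\epsilon\zeta$ and $0$ gives
\[
\sum_j(-1)^j\int_{jL_*}^{t_j(\epsilon\zeta)}\varrho_T(t-Tb)\,dt=O(T^{-\infty}).
\]

Expand the left side in $\epsilon$ to order $k$. Each term not involving $p$ has the form $\epsilon^i\sum_j(-1)^j\tilde p(j)\varrho_T^{(l)}(jL_*-Tb)$ with a polynomial $\tilde p$. It is $O(T^{-\infty})$ by Poisson summation. After enlarging $C$, we are left with
\[
\epsilon^k\sum_jp(j)\varrho_T(jL_*-Tb)=O(\epsilon^{k+1}T^C)+O(T^{-\infty}).
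\]
The sum is asymptotic to a non-zero multiple of $T^{\deg p}$. The choice $\epsilon=T^{-C-1}$ gives a contradiction.
\end{proof}

By (\ref{E:gen}), $dt_j=y_j\,ds_j-y_0\,ds_0$, where $d$ is the differential in $\zeta$. A polynomial identity that holds for all $j$ of one parity holds for all $j$. Lemma~\ref{L:formal} therefore implies
\[
Y^0(j)\,dS^0(j)=Y^1(j)\,dS^1(j)\qquad\text{for all }j .
\]
At $j=0$ the left side is $y_0\,d\hat s_0$. Hence $Y^1(0)\ne0$ and $Y^1(0)\,\partial_{y_0}S^1(0)=0$. Formal power series have no zero divisors, so $S^1(0)=\phi_0(\hat s_0)$ for a formal series $\phi_0$ in one variable.

In the same way, using $j=1$ and the coordinates $(\hat s_1,y_1)$, we get $S^0(1)=\phi_1(\hat s_1)$. Both series vanish at $0$. Along the eigenvector given by $(\xi_j)$, the linear part of $S^e(j)$ equals $\xi_e$ for all $j$. Thus $\phi_0'(0)=\xi_1/\xi_0>0$ and $\phi_1'(0)=\xi_0/\xi_1>0$.

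Write $z_j(s)=z(s_j^*+s)$. By rotational symmetry,
\[
\Theta^0(j+1)-\Theta^1(j)=\bigl|z_2(S^0(j+1))-z_1(S^1(j))\bigr|
\]
for odd $j$, and hence for all $j$. At $j=0$ the left side is $t_1-t_0$, by Lemma~\ref{L:formal}. Since $(\hat s_0,\hat s_1)$ are also coordinates, we obtain the identity of formal series
\begin{equation}\label{E:ivory}
|z_1(s')-z_0(s)|^2=|z_2(\phi_1(s'))-z_1(\phi_0(s))|^2 .
\end{equation}
Such an equality of cross distances is familiar from Ivory's theorem on confocal conics, and we argue as for its converse.

Applying $\partial_s\partial_{s'}$ to (\ref{E:ivory}) gives
\[
z_0'(s)\cdot z_1'(s')=(z_1\circ\phi_0)'(s)\cdot(z_2\circ\phi_1)'(s') .
\]
The vectors $(z_2\circ\phi_1)'(0)$ and $(z_2\circ\phi_1)''(0)$ are independent because $\kappa>0$. Comparing the coefficients of $1$ and $s'$, we see that $(z_1\circ\phi_0)'$ is a constant matrix times $z_0'$. So $z_1\circ\phi_0=\mathcal A\circ z_0$ for an affine map $\mathcal A$.

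Now put $s'=0$ in (\ref{E:ivory}). The polynomial
\[
x\longmapsto|\mathcal Ax-z_2(0)|^2-|x-z_1(0)|^2,\qquad x\in\mathbb R^2,
\]
vanishes to infinite order along $\Sigma$ at $z_0(0)$. By analyticity it vanishes on $\Sigma$. Since $\Sigma$ is not an ellipse, the polynomial is zero, and so $\mathcal A$ is an isometry.

Both $z_0$ and $z_1$ have unit speed, so $\phi_0(s)=s$. By analyticity again,
\[
\mathcal Az(s_0^*+s)=z(s_1^*+s)\qquad\text{for all }s .
\]
Thus $\mathcal A$ is a rotational symmetry of $\Omega$ that shifts arclength by $s_1^*-s_0^*\in(0,|\Sigma|/m)$. This contradicts the definition of $m$.

Together with (\ref{E:partial}) and Section~\ref{S:ball}, this proves the rigidity theorem.

\begin{theorem}\label{T:rigid}
Let $\Omega\subset\mathbb R^2$ be a bounded convex domain with $C^\infty$ boundary of positive curvature, and let $c\equiv1$. Let $\Sigma_2$ be empty or a finite union of closed arcs of positive length. Then $\|K_T\|=O(T^{-\infty})$ if and only if $\Omega$ is a disk and $\Sigma_1=\Sigma$.
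\end{theorem}

\begin{remark}
The lower bounds used only sources in $C_c^\infty(\Omega)$, so the theorem also holds for $K_T$ restricted to such sources, as in \cite{HK}. It extends to smooth, positively curved solids of revolution in $\mathbb R^d$ with full data, among which only balls have $\|K_T\|=O(T^{-\infty})$. Indeed, trajectories in a plane through the axis stay in that plane, so this section satisfies (\ref{E:flat}) and is a disk.
\end{remark}

\section*{Appendix}

Here we show that degeneracy of maximal polygons forces analyticity. Analyticity is derived from a foliation by invariant curves in \cite{O}, and from growth bounds on the Marvizi--Melrose invariants in \cite{Z}. The expansion (\ref{E:H}) also appears in these works. We do not use their results. The link between $q$-gons and the $q$-th Fourier coefficient in Lazutkin's coordinate is familiar from \cite{ADK}.

\begin{proposition}\label{P:an}
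Let $\Sigma$ be a smooth closed convex curve of positive curvature. If for every large $q$ some maximal $q$-gon is degenerate, then $\Sigma$ is real analytic.
\end{proposition}

\begin{proof}
Dilate $\Sigma$ so that $dx=\kappa^{2/3}ds$ has total integral $2\pi$, and put $a(x)=\frac13\log\kappa$. Then $ds=e^{-2a}dx$, and the tangent turns at the rate $e^a$. It suffices to show that $a$ is analytic.

The constructions below make sense for any $2\pi$-periodic $a$, whether or not the curve closes. Their constants depend only on a bound for $a$ in $C^8$.

\emph{Step 1: short chords.} Let $H(x,\delta)$ be $24$ times the length of the arc $[x,x+\delta]$ minus $24$ times the length of its chord. With $b(t)=a(x+t\delta)$, put
\[
I=\int_0^1e^{-2b}dt,\qquad
J=\int_0^1\!\!\int_0^1e^{-2b(t)-2b(t')}\,\frac{1-\cos\bigl(\delta\int_{t'}^te^{b}\bigr)}{\delta^2}\,dt\,dt' .
\]
The arc has length $\delta I$, and the square of the chord is $\delta^2I^2-\delta^4J$. Hence
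\begin{equation}\label{E:H}
H=\delta^3\,\frac{24J}{I\bigl(1+\sqrt{1-\delta^2J/I^2}\bigr)}=\delta^3+\delta^5E(x,\delta)
\end{equation}
with smooth $E$. The second equality holds because the quotient is $1$ at $\delta=0$ and is even in $\delta$ when the midpoint $x+\delta/2$ is fixed.

The variation of $H$ when $a$ varies in the direction $p$ is
\begin{equation}\label{E:var}
\dot H=\delta^3\int_0^1k(x,\delta,t)\,p(x+t\delta)\,dt,\qquad k(x,0,t)=k_0(t):=36t(1-t)-6,
\end{equation}
with $k$ smooth in $(x,\delta)$, uniformly in $t$. To compute $k_0$, regard the quotient as a function of $b(\cdot)$ and $\delta$. At $\delta=0$ it is $12J/I$, which is unchanged when a constant is added to $b$. At $b=0$ we have $I=1$, $J=1/12$, $\dot I=-2\int\dot b$ and $\dot J=\int(3t(1-t)-\frac23)\dot b$.

With $\delta_j=x_{j+1}-x_j$, the reflection law reads
\[
H_\delta(x_{j-1},\delta_{j-1})=H_\delta(x_j,\delta_j)-H_x(x_j,\delta_j).
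\]
For small steps, (\ref{E:H}) gives first $\delta_j-\delta_{j-1}=O(\delta_j^3)$, and then Lazutkin's estimate
\begin{equation}\label{E:laz}
\delta_j-\delta_{j-1}=O(\delta_j^4).
\end{equation}
Let $q$ be large and $\omega=2\pi/q$. A maximal $q$-gon has a step of size at most $\omega$, so all its steps are $\omega+O(\omega^3)$.

\emph{Step 2: reduction to one variable.} Describe sequences with $x_{j+q}=x_j+2\pi$ by the mean $\theta$ of $x_j-j\omega$ and by the numbers $v_j=\delta_j/\omega-1$, which have mean zero. Then $x_j=\theta+j\omega+(Uv)_j$, where the $q\times q$ matrix $U$ has entries $O(\omega)$. In particular, $U$ and its transpose are bounded on $\ell^\infty$ uniformly in $q$.

Maximal $q$-gons minimize $W=\sum_{j=0}^{q-1}H(x_j,\delta_j)$. By (\ref{E:H}), stationarity of $W$ in $v$ means
\[
6v+\Pi_0\bigl(3v^2+\omega^2\mathcal N(\theta,v)\bigr)=0 .
\]
Here $\Pi_0$ subtracts the mean and $v^2$ is taken componentwise. The map $\mathcal N$ and its first two derivatives are bounded in $\ell^\infty$ norms, uniformly in $q$. By the contraction principle there is a unique solution $v(\theta)$ in a fixed small ball of $\ell^\infty$. It satisfies $v,v',v''=O(\omega^2)$, and the Hessian of $W$ in $v$ is invertible there.

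Put $F_a(\theta)=\omega^{-2}W(\theta,v(\theta))$. Shifting the index $j$ shows that $F_a$ is $\omega$-periodic. By Step~1, maximal $q$-gons lie on the curve $v(\theta)$. A degenerate one gives a point where
\begin{equation}\label{E:degF}
F_a'(\theta)=F_a''(\theta)=0 .
\end{equation}

Suppose that $a$ is holomorphic, with the same $C^8$ bound, on $|\operatorname{Im}x|\le\eta+\omega$. The contraction then works on a complex ball $\|v\|_\infty\le C\omega^2$. So $F_a$ is holomorphic and uniformly bounded on $|\operatorname{Im}\theta|\le\eta$.

\emph{Step 3: dependence on $a$.} By stationarity in $v$, the variation of $F_a$ in the direction $p$ is $\dot F=\omega^{-2}\sum_j\dot H(x_j,\delta_j)$. We compare it with
\[
\mathcal Mp(\theta):=\omega\sum_{j=0}^{q-1}\int_0^1k_0(t)\,p(\theta+(j+t)\omega)\,dt
=-\frac{36}{\pi}\sum_{n\ne0}\frac{\hat p(nq)}{n^2}\,e^{inq\theta},
\]
where $p=\sum\hat p(l)e^{ilx}$. We have $x_j+t\delta_j=\theta+(j+t)\omega+O(\omega^2)$, and the remainder keeps this size after two differentiations in $\theta$. Also $(1+v_j)^3k=k_0+O(\omega)$, with bounded first and second $\theta$-derivatives. By (\ref{E:var}), for $i\le2$,
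\begin{equation}\label{E:err}
\bigl|(\omega\partial_\theta)^i(\dot F-\mathcal Mp)\bigr|\le C\omega^2\sum_{j=0}^{q-1}\ \sup_{|x-\theta-j\omega|\le2\omega}\ \sum_{n\le3}\omega^n|p^{(n)}(x)| .
\end{equation}

In the real case the suprema are over intervals. Sobolev's inequality on these intervals bounds the right side of (\ref{E:err}) by
\begin{equation}\label{E:real}
C\omega\Bigl(\sum_l|\hat p(l)|^2(1+|l|/q)^8\Bigr)^{1/2}.
\end{equation}
In the holomorphic case the suprema are over disks. If $p$ is a trigonometric polynomial of degree at most $q$ and $|\operatorname{Im}\theta|\le\eta$, the mean value inequality on disks of radius $\omega$ gives the bound
\begin{equation}\label{E:cplx}
C\omega\Bigl(\sum_l|\hat p(l)|^2e^{2\eta|l|}\Bigr)^{1/2}.
\end{equation}
Integrating along the segment from $a$ to $a+p$, we get the same bounds for $F_{a+p}-F_a-\mathcal Mp$.

\emph{Step 4: choice of $q$.} Suppose that $a$ is not analytic. Fix $C_0>\sup_{l\ge1}l^{10}|\hat a(l)|$, and define $\eta_l\in(0,\infty]$ by
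\[
|\hat a(l)|=C_0l^{-10}e^{-l\eta_l}.
\]
Smoothness gives $l\eta_l\to\infty$, and non-analyticity gives $\inf\eta_l=0$. So there are arbitrarily large $l_0$ with $\eta_{l_0}=\min_{l\le l_0}\eta_l$.

Let $q$ minimize $l\eta_l$ over $l\ge l_0$, and put $\eta=\eta_q$. Then $\eta_l\ge\eta$ for $l\le q$, and $l\eta_l\ge q\eta$ for $l\ge q$. We thus have a sequence $q\to\infty$ with $\eta q\to\infty$ and
\begin{equation}\label{E:dom}
|\hat a(l)|\le C_0l^{-10}e^{-\eta\min(l,q)}\quad(l\ge1),\qquad
\varepsilon:=|\hat a(q)|=C_0q^{-10}e^{-\eta q}.
\end{equation}

\emph{Step 5: the first harmonic dominates.} Put $[F]=\sup_{\mathbb R}(|F'|/q+|F''|/q^2)$. If $F$ is $\omega$-periodic and holomorphic on $|\operatorname{Im}\theta|\le\eta'$, with $\eta'q\ge1$, its Fourier series shows that
\begin{equation}\label{E:strip}
[F]\le Ce^{-\eta'q}\sup_{|\operatorname{Im}\theta|\le\eta'}|F| .
\end{equation}
Let $N=q/\log^2q$. Split $a=a_1+a_2+a_3$ into the frequencies $|l|\le N$, $N<|l|\le q$ and $|l|>q$. By (\ref{E:dom}), all three parts are bounded in $C^8(\mathbb R)$ uniformly in $q$. The same bound holds for $a_1$ on $|\operatorname{Im}x|\le\eta+1/N+\omega$, and for $a_2$ on $|\operatorname{Im}x|\le\eta+\omega$.

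We apply (\ref{E:strip}) with $\eta'=\eta+1/N$, then (\ref{E:cplx}) and (\ref{E:strip}) with $\eta'=\eta$, and then (\ref{E:real}). This gives, in turn,
\begin{align*}
[F_{a_1}]&\le Ce^{-\eta q-\log^2q},\\
[F_{a_1+a_2}-F_{a_1}-\mathcal Ma_2]&\le Cq^{-1}N^{-19/2}e^{-\eta q},\\
[F_a-F_{a_1+a_2}-\mathcal Ma_3]&\le Cq^{-1}q^{-19/2}e^{-\eta q}.
\end{align*}
Each right side is $o(\varepsilon)$, and $\mathcal Ma_1=0$. Hence $[F_a-\mathcal Ma]=o(\varepsilon)$.

The first harmonic of $\mathcal Ma$ has amplitude $72\varepsilon/\pi$, and $|\hat a(nq)|\le n^{-10}\varepsilon$ by (\ref{E:dom}). So, for large $q$ in our sequence and all real $\theta$,
\[
\frac{|F_a'(\theta)|}{q}+\frac{|F_a''(\theta)|}{q^2}\ge\frac{72}{\pi}\,\varepsilon\Bigl(1-2\sum_{n\ge2}n^{-10}\Bigr)-o(\varepsilon)>0 .
\]
This contradicts (\ref{E:degF}).
\end{proof}

\end{document}
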